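# Hidden cancellations and hexagon formation in two-frequency forced Faraday waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the quadratic coefficient that favors hexagons in weakly damped Faraday waves forced at two frequencies in the ratio $m$:$n$. Broken-symmetry arguments predict its order in the damping but leave an unknown prefactor. We show that this prefactor vanishes for the infinite family of ratios 3:4, 3:10, 3:16, …, because of an identity among cubes of Bessel functions. For every member of the family we prove that the coefficient is exactly one order smaller than predicted, and that its phase dependence is shifted by a quarter period. The prefactor is found in closed form for all other ratios 1:$n$ and 3:$n$, and is proved nonzero for several infinite classes with $m\ge5$. The results hold for the Zhang–Viñals model and for the Navier–Stokes equations in a deep fluid.

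---

Hexagons appear near the onset of a pattern-forming instability when three critical waves interact at quadratic order. In the Faraday experiment a second forcing frequency switches this interaction on [1,2]. Porter and Silber [3] used weakly broken time translation and time reversal symmetries to predict how its strength depends on the damping, the frequency ratio and the forcing phases. Their method was extended to other triads and to many frequencies [4,5], and its predictions have been compared numerically with the Navier–Stokes equations [6].

A symmetry argument identifies the lowest term that is allowed, but cannot show that the term is present. Ref. [3] reports in a note that the predicted term seemed to be missing for the ratio 3:4, alone among more than ten ratios tested in the Zhang–Viñals (ZV) model [7]. The note offers numerical resolution or a hidden symmetry as possible causes. We know of no published explanation.

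In this letter we show that the missing term is the first of an infinite sequence, and we find the law that replaces it. Lengths are measured in units of the inverse wavenumber $1/k$, and time in units of the inverse common frequency $1/\omega$. Gravity, capillarity and forcing then give the restoring coefficient

$$B(t)=\Omega^2+\left(f_me^{imt}+f_ne^{int}+\text{c.c.}\right).\tag{1}$$

Here $m$ and $n=2N$ are coprime, and the damping $\gamma=2\nu k^2/\omega$ is small. We take $f_m=O(\gamma)$, set $|f_n|$ at threshold, and assume $\Omega^2=N^2+O(\gamma^{3/2})$, as holds at the minimum of the resonance tongue. Let $\zeta(t)$ be the neutral mode and write the surface height as $h=\zeta\sum_{j=1}^3A_je^{i\mathbf k_j\cdot\mathbf x}+\text{c.c.}$, with $\sum\mathbf k_j=0$. The usual solvability condition [7–9] gives

$$\dot A_1=\epsilon A_1+\alpha\bar A_2\bar A_3+\dots.\tag{2}$$

Put $L=(m-3)/2$ and $\Phi=(m\phi_n-n\phi_m)/2+\pi/4$, where $\phi_r=\arg f_r$. Reversing the sign of the forcing turns $-\Phi$ into the phase used in [3], modulo $\pi$. For fixed $m$:$n$ we find

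$$\alpha=-\frac{C_{m,n}}{2n}|f_m|^N\times\begin{cases}\sin\Phi,&m=1\\ |f_n|^L\cos\Phi,&m\ge3\end{cases}\tag{3}$$

with an error smaller by $O(\gamma^{1/2})$ than the displayed monomial. The form of Eq. (3) is that of [3]. Our results concern the rational number $C_{m,n}$, which does not depend on the fluid. For $m=1$ and $m=3$,

$$C_{1,n}=\frac{(-1)^NN}{(2N-1)!}\prod_{i=1}^{N-1}\frac{3i+1}{3i+2},\tag{4}$$

$$C_{3,n}=-\frac{(N-2)\,C_{3,n-6}}{(N-1)(2N-3)^3(2N-6)^3},\qquad C_{3,2}=3,\quad C_{3,4}=0.\tag{5}$$

Thus $C_{1,n}$ never vanishes, while **$C_{3,n}=0$ exactly when $n\equiv4\pmod 6$**. For all of these exceptional ratios,

$$\alpha=\frac{K_n}{2n}\,\gamma\,|f_3|^N\sin\Phi+O(\gamma^{N+3/2}),\qquad K_n\ne0,\tag{6}$$

with $K_n$ given by Eq. (15) and $K_4=-32/45$. For $m\ge5$ we prove that $C_{m,n}\neq0$ in each of the following cases:

- $n=2$;
- $m$ or $m+n$ is a prime congruent to 2 modulo 3;
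- $m$ exceeds a bound depending only on $n$.

Our strategy is to write $\alpha$ as a sum over paths in frequency space. The coefficients of $\zeta=\sum\zeta_pe^{ipt}$ satisfy

$$d_p\zeta_p+\sum_{r=\pm m,\pm n}f_r\zeta_{p-r}=0,\qquad d_p=D(ip)+\Omega^2,\tag{7}$$

where $f_{-r}=\bar f_r$. For the ZV model $D(s)=(s+\gamma)^2$. For the Navier–Stokes equations $D(s)=(s+\gamma)^2-\gamma(\gamma^2+2\gamma s)^{1/2}$ [8,10]. In both cases $d_p=N^2-p^2+2i\gamma p+O(\gamma^{3/2})$, and $|d_p|\ge\text{const}\,(1+p^2)$ for $p\ne\pm N$. The adjoint mode $\eta$ solves Eq. (7) with $\bar d_p$ in place of $d_p$.

Iterating Eq. (7) expresses each $\zeta_p$ as a sum over paths that leave $\pm N$ and never return there. A step $r$ that lands on $p$ has weight $-f_r/d_p$. There are at most $2\cdot4^\ell$ paths of length $\ell$, each of weight at most $(\text{const}\,\gamma)^\ell$, so the sum converges even with polynomial factors in $p$. The equation at $p=N$ becomes $2iN\gamma\zeta_N+f_n\zeta_{-N}=O(\gamma^{3/2})$. Hence, up to relative errors $O(\gamma^{1/2})$,

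$$|f_n|=n\gamma,\quad \zeta_{\pm N}=e^{\pm i\psi},\quad \eta_{\pm N}=\mp ie^{\pm i\psi},\quad\psi=\frac{\phi_n}2+\frac\pi4 ,\tag{8}$$

which also fixes our normalization.

The solvability condition takes the form

$$\alpha=-\frac{1+O(\gamma^{1/2})}{4n}\sum_{p+q+r=0}\Lambda(p,q,r)\,\eta_p\zeta_q\zeta_r.\tag{9}$$

The vertex $\Lambda$ is polynomially bounded, uniformly in $\gamma$, and tends to $\Lambda_0=-(pq+qr+rp)=(p^2+q^2+r^2)/2$. More precisely,

$$\Lambda=\Lambda_0+\begin{cases}ic\gamma p+O(\gamma^{3/2}),&pqr\ne0\\O(\gamma^{1/2}),&pqr=0\end{cases}\tag{10}$$

for a constant $c$.

To obtain this for the ZV model, restrict it to three equal real amplitudes on the critical circle. To quadratic order the height and surface potential obey $\dot h+\gamma h=\varphi-h\varphi$ and $\dot\varphi+\gamma\varphi=-Bh+\varphi^2/2$. Projection on the adjoint gives Eq. (9) with $\Lambda=-(p'q'+q'r'+r'p')$, where $(p',q',r')=(p+i\gamma,q-i\gamma,r-i\gamma)$. So $c=2$. For the Navier–Stokes equations $c=1/2$, as shown in part IV.

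Each term of Eq. (9) is a triple of paths. Suppose their starting points sum to $EN$, with $E=\pm1,\pm3$, and their net displacement is $jm-ln$. The endpoints sum to zero only if $j=\kappa N$ and $2l=\kappa m+E$ with $\kappa$ odd. Up to complex conjugation $\kappa>0$, and the total length is at least $\kappa N+|l|$.

For $m\ge3$ the shortest triples therefore start at $-N$ and take $N$ steps $+m$ and $L$ steps $-n$. A path with $j$ and $l$ such steps ends at $p=-N+jm-ln$. The total weight of these paths is $a_{jl}f_m^j\bar f_n^{\,l}$ at leading order, where

$$(p^2-N^2)\,a_{jl}=a_{j-1,l}+a_{j,l-1},\qquad a_{00}=1,\tag{11}$$

and entries with a negative index are zero. Since $j<n$, no denominator vanishes. We define

$$C_{m,n}=\sum_{\substack{j_1+j_2+j_3=N\\ l_1+l_2+l_3=L}}\Lambda_0(p_1,p_2,p_3)\,a_{j_1l_1}a_{j_2l_2}a_{j_3l_3}.\tag{12}$$

By Eq. (8), $\eta_{-N}\zeta_{-N}^2f_m^N\bar f_n^{\,L}$ has phase $-\Phi$, and Eq. (3) follows.

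For $m=1$ the shortest triples have $E=-1$ and $l=0$. We define $C_{1,n}$ by Eq. (12) with all $l_i=0$ and the third path starting at $+N$. The three placements of that path contribute $(-i+i+i)e^{-i\psi}$, which gives the factor $\sin\Phi$.

**I. The ratios 1:$n$ and 3:$n$.** For 3:4 the sum (12) has two kinds of term. The endpoints $(-2,1,1)$ contribute $1$, and the endpoints $(-2,-2,4)$ contribute $-1$. To see why this cancellation recurs, note that for $m\le3$ only steps $+m$ occur. The path sums then solve $\ddot y+(N^2+f_me^{imt})y=0$. With $x=(2/m)f_m^{1/2}e^{imt/2}$ and $\theta=x\,d/dx$, this is the modified Bessel equation of order $n/m$. Similar one-sided driving is used to study zeros of multiparticle threshold amplitudes, some of which have been traced to hidden symmetries [11,12].

Let $M$ be any solution of $\theta^2M=(\mu^2+x^2)M$. Then $M_\pm=(\theta M\pm\mu M)/x$ solve the equations of order $\mu\mp1$, and

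$$6M_\pm(\theta M_\pm)^2=(1\pm3\mu)(x^2+\mu^2-1)\frac{M^3}x+\theta G_\pm,\tag{13}$$

$$G_\pm=(\pm\mu-1)\left(2M_\pm^3+3M_\pm M^2\right)+(2x^2+\mu^2-1)\frac{M^3}{x}.$$

Indeed, $\theta M_+=(\mu-1)M_++xM$ and $\theta M=xM_+-\mu M$ give

$$\begin{aligned}\theta(M_+^3)&=3(\mu-1)M_+^3+3xM_+^2M,\\ \theta(M_+M^2)&=-(\mu+1)M_+M^2+xM^3+2xM_+^2M,\\ \theta(xM^3)&=(1-3\mu)xM^3+3x^2M_+M^2,\\ \theta(M^3/x)&=-(1+3\mu)M^3/x+3M_+M^2.\end{aligned}$$

Adding these with weights $2(\mu-1)$, $3(\mu-1)$, $2$ and $\mu^2-1$ proves the upper identity. The lower one follows from $\mu\to-\mu$.

Equation (13) is a ladder. Up to total derivatives, the cubic interactions at orders $\mu-1$ and $\mu+1$ are multiples of the same function. At $\mu=-1/3$ the first multiple is zero.

For $m=3$ put $\beta=-n/3$, and let $\tau(\beta)$ be the constant term of the Laurent series $I_\beta(\theta I_\beta)^2$. The path sum is $\Gamma(1+\beta)(x/2)^{-\beta}e^{-iNt}I_\beta(x)$, so

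$$C_{3,n}=-\tfrac{27}4\,9^{-N}\,\Gamma(1+\beta)^3\,\tau(\beta).$$

Take $M=I_{\beta+1}$ in Eq. (13). Since $\theta G_\pm$ has no constant term, $(N-1)\tau(\beta)=-(N-2)\tau(\beta+2)$. Together with $\Gamma(3+\beta)=\frac19(2N-3)(2N-6)\Gamma(1+\beta)$ and the direct value $C_{3,2}=3$, this proves Eq. (5).

For $m=1$, let $\mathcal K_n$ be the Macdonald function. The paths from $-N$ and $+N$ give $2(x/2)^n\mathcal K_n/(n-1)!$ and $n!\,(x/2)^{-n}I_n$, to the order needed. Hence $C_{1,n}$ is a fixed multiple of $n\tau_N/(n-1)!$, where $\tau_N$ is the constant term of $I_n(\theta\mathcal K_n)^2+2\mathcal K_n\,\theta\mathcal K_n\,\theta I_n$.

Now polarize Eq. (13) on $(\mathcal K_\mu,\mathcal K_\mu,I_\mu)$ with $\mu=n+1$. In each logarithmic term of $G_\pm$ at least one $\mathcal K$ is replaced by an $I$, so these terms carry positive powers of $x$. Again $\theta G_\pm$ has no constant term, and $(3N+2)\tau_{N+1}=-(3N+1)\tau_N$. With the direct value $C_{1,2}=-1$ this proves Eq. (4).

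**II. The exceptional ratios.** Let $m=3$ and $N\equiv2\pmod3$. We need the triples of length $N$ to relative order $\gamma$, and those of length $N+1$ to leading order. The latter have $E=-1$ and a single step $-n$. All other triples are $O(\gamma^{N+2})$.

The paths in the shortest triples avoid zero frequency, so the first line of Eq. (10) applies to them. The term $ic\gamma p$ contributes a multiple of $\sum p_1a_{j_10}a_{j_20}a_{j_30}$. This vanishes by permutation symmetry, because $p_1+p_2+p_3=0$. The two models therefore have the same leading term, and we may compute it in the ZV model with $\Omega=N$.

Put $F=f_3e^{3it}$. The equation $\ddot y+(N^2+F)y=0$ has solutions $u=e^{-iNt}U$ and $v=e^{iNt}V$ with Wronskian $2iN$, where

$$U=\sum_{j\ge0}\frac{F^j}{\prod_{i=1}^j3i(3i-2N)},\qquad V=\sum_{j\ge0}\frac{F^j}{\prod_{i=1}^j3i(3i+2N)}.$$

Write $\zeta=au+bv$ and $\dot\zeta+\gamma\zeta=a\dot u+b\dot v$. With $H=\bar f_ne^{-int}+\text{c.c.}$,

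$$\dot a+\gamma a=\frac{Hv\zeta}{2iN},\qquad\dot b+\gamma b=-\frac{Hu\zeta}{2iN}.\tag{14}$$

The same equations hold for $\eta$ with $\gamma\to-\gamma$. At lowest order $a$ and $b$ are constants $a_0$ and $b_0$. Averaging Eq. (14) shows that $\rho=\bar f_nb_0/(2iNa_0)$ equals $\gamma$ for $\zeta$ and $-\gamma$ for $\eta$. Thus $\rho$ sums to $\gamma$ over the three factors in Eq. (9).

The corrections that contain the step $-n$ are

$$\delta a=\frac{\bar f_n}{2iN}\!\int\!\left[a_0e^{-int}uv+b_0(e^{-int}v^2-1)\right],\qquad \delta b=-\frac{\bar f_n}{2iN}\!\int\! e^{-int}\left[a_0u^2+b_0uv\right].$$

Here $\int$ denotes the primitive with zero mean. Constants of integration do not contribute, since $C_{3,n}=0$.

In the time domain the vertex is $T_{xyz}=x\dot y\dot z+\dot xy\dot z+\dot x\dot yz$. We collect the terms of zero frequency at order $f_3^N$, noting that the correction and the factor $b_0$ may sit on the same path or on different paths. The sum in Eq. (9) becomes

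$$\gamma\,\eta_{-N}\zeta_{-N}^2\Big\langle T_{uuu}\!\int(e^{-int}v^2-1)+(2-1)\,T_{uuv}\!\int e^{-int}uv-2\,T_{uvv}\!\int e^{-int}u^2\Big\rangle+\text{c.c.}$$

The average equals $-if_3^NK_n$, where

$$K_n=\sum_{j=1}^N\frac{(V^2)_j(T_{uuu})_{N-j}}{3j}+\sum_{j=0}^N\frac{(UV)_j(T_{uuv})_{N-j}}{3j-2N}-2\sum_{j=0}^N\frac{(U^2)_j(T_{uvv})_{N-j}}{3j-4N}.\tag{15}$$

A subscript $j$ denotes the coefficient of $F^j$ after the exponential prefactor is removed. This gives the expansion in Eq. (6).

For 3:4 the series through $F^2$ are

$$\begin{aligned}V^2&=1+\tfrac2{21}F+\tfrac{17}{4410}F^2,&T_{uuu}&=-12,\\UV&=1-\tfrac27F-\tfrac3{70}F^2,&T_{uuv}&=4-\tfrac{40}{21}F-\tfrac{44}{45}F^2,\\U^2&=1-\tfrac23F+\tfrac1{18}F^2,&T_{uvv}&=4+\tfrac{64}{21}F+\tfrac{2404}{2205}F^2.\end{aligned}$$

Hence $K_4=-(17+850+701)/2205=-32/45$, and $\alpha\simeq-\frac4{45}\gamma|f_3|^2\sin\Phi$.

It remains to show that $K_n$ never vanishes. We prove that

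$$N!\,(-6N)^NK_n\equiv1\pmod3,\tag{16}$$

where congruences refer to rationals with denominator prime to the modulus.

Put $X=-F/(6N)$ and expand all series in the basis $X^j/j!$. The left side of Eq. (16) is then Eq. (15) with each sum replaced by a binomial convolution. The coefficients of $U$ and $V$ are $\prod_{i\le j}(1-3i/2N)^{-1}$ and $(-1)^j\prod_{i\le j}(1+3i/2N)^{-1}$. Modulo 3, therefore,

$$U\equiv e^X,\quad V\equiv e^{-X},\quad T_{uuv}\equiv N^2e^X,\quad T_{uvv}\equiv N^2e^{-X}.$$

The second and third terms of Eq. (15) give $-N/2$ and $N/2$, and cancel.

In the first sum $T_{uuu}=-3U\tilde U^2$, where $\tilde U=(3X\partial_X-N)U$. The term $j=N$ gives $-N(-2)^N\equiv1$. The other terms are multiples of $h_k(N)/(N-k)$ with $1\le k<N$, where $h_k(N)$ is the $k$th coefficient of $U\tilde U^2$. We must show that these quotients are divisible by 3.

Replace $N$ by a variable $y$. Each factor in the coefficients of $U$ is $1+3i/(2y-3i)$, so $U\tilde U^2$ equals $y^2e^{3X}$ plus a multiple of 3. Thus $h_k(y)/3$ is a polynomial in $y$ and the $(2y-3i)^{-1}$ with integer coefficients.

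- If $k\not\equiv2\pmod3$, then $N-k$ is prime to 3 and we are done.
- If $k\equiv2\pmod3$, then $h_k(k)$ is proportional to $C_{3,2k}$ and vanishes by Eq. (5). The denominators $2y-3i$ are prime to 3 at both $y=N$ and $y=k$. Hence $h_k(N)=h_k(N)-h_k(k)$ is divisible by $3(N-k)$.

This proves Eq. (16) and completes the derivation of Eq. (6).

**III. Ratios with $m\ge5$.** For $n=2$ every denominator in Eq. (11) is positive, so $C_{m,2}>0$. For larger $n$ the terms of Eq. (12) have both signs, and we use two different arguments.

The first reduces the problem to Eq. (5). Let $P\ge5$ be a prime with $P\equiv2\pmod3$, so that $J=(P-3)/2\equiv1\pmod3$. Put $c_l=1/[l!\,(l+1)!]$ and

$$S=\sum_{l_1+l_2+l_3=J}c_{l_1}c_{l_2}c_{l_3}\sum_{i=1}^3(2l_i+1)^2.$$

Modulo $P$ we have $2J\equiv-3$. The denominators in $C_{3,2J}$ become $9j(j+1)$ and the endpoints become $3(2j+1)/2$, so $C_{3,2J}\equiv9^{1-J}S/8$. Equation (5) writes $\pm C_{3,2J}$ as a ratio of products of positive integers smaller than $P$. Hence $S\not\equiv0\pmod P$.

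If $m+n=P$, then $N+L=J$ and the denominator in Eq. (11) is congruent to $n^2(j+l)(j+l+1)$. Therefore $a_{jl}\equiv\binom{j+l}jn^{-2(j+l)}c_{j+l}$, and the endpoint is congruent to $-N(2j+2l+1)$. Vandermonde's identity gives

$$C_{m,n}\equiv\tfrac12\binom JNn^{-2J}N^2S\not\equiv0\pmod P.$$

If $m=P$, then $L=J$ and we set $b_{jl}=j!\,(-mn)^ja_{jl}$. Equation (11) gives $b_{j0}\equiv1$, and $n^2l(l+1)b_{jl}\equiv b_{j,l-1}$ for $1\le l\le J$. The endpoint is congruent to $-N(2l+1)$. The multinomial theorem then gives

$$N!\,(-mn)^NC_{m,n}\equiv\tfrac12\,3^Nn^{-2J}N^2S\not\equiv0\pmod P.$$

This covers, for example, every ratio with $m=5$.

The second argument treats fixed $n$ and large $m$. Measure frequency in units of $m$, as $y=p/m$. A triple of paths consists of $N$ unit jumps upward, separated by descending runs whose total length is fixed. Compare $\sum\log|p^2-N^2|$ along each run with an integral. The logarithm of the absolute weight of the triple is then a common constant plus $(2m/n)\mathcal E+O(\log m)$, where

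$$\mathcal E=\sum_{\text{takeoffs}}g(y)+\sum_{\text{ends}}y\log|y|,\qquad g(y)=y\log|y|-(y+1)\log|y+1|.\tag{17}$$

In the limit the paths start at $0$ and their ends sum to zero, so the admissible configurations form a compact set. On $[-1,0]$ the function $g$ is the binary entropy of $y+1$, with maximum $\log2$ at $y=-1/2$. Elsewhere it is negative.

If two ends are positive, or all are zero, then $\mathcal E\le N\log2$. Otherwise one end is at $z>0$, and the second sum is at most $z\log2$, with equality only when the other two ends coincide. Write $z=R-1+w$ with $R$ an integer and $0<w\le1$. On the path ending at $z$, the last $R-1$ takeoffs are positive, and the one before them is at some $y\ge w-1$. Hence

$$\mathcal E\le(N-1)\log2+g(y)+w\log2\le(N-1)\log2+\log3.$$

Equality holds exactly when one path finishes with a jump from $-1/3$ to $2/3$, the other two end at $-1/3$, and all other jumps start at $-1/2$.

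Near any such configuration, exactly $N-1$ runs cross the interval $|p|<N$. Each lands in it once and picks up one negative denominator. All these triples thus have sign $(-1)^{N-1}$, and some lie within $O(1/m)$ of a maximizer. By compactness the remaining triples are exponentially smaller, and their number is polynomial in $m$. So $C_{m,n}$ has sign $(-1)^{N-1}$ for all large $m$.

**IV. The viscous vertex.** We now derive Eqs. (9) and (10) for the Navier–Stokes equations in $z<h$. For a solenoidal test field $\mathbf v^\dagger$ and a multiplier $\lambda$, their weak form is

$$\int_{z<h}\!\left[\mathbf v^\dagger\!\cdot(\dot{\mathbf v}+\mathbf v\cdot\nabla\mathbf v)+\gamma\,\mathsf S^\dagger\!:\mathsf S\right]+\int_{z=h}\!\left[\Pi\,\mathbf v^\dagger\!\cdot\mathbf n+\lambda(\dot h-\mathbf v\cdot\mathbf n)\right]d^2x=0.$$

Here $\mathsf S$ is the strain rate and $\mathbf n=(-\nabla h,1)$. The hydrostatic and capillary pressure $\Pi$ equals $Bh$ on the critical circle and has no quadratic part.

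Let $\Psi=\sum_je^{i\mathbf k_j\cdot\mathbf x}+\text{c.c.}$ The linear flow under $h=e^{st}\Psi$ is $e^{st}(w'\nabla\Psi,w\Psi)$ [8,10], with

$$w=ae^z-\gamma e^{bz/\gamma},\qquad a=s+\gamma,\quad b=(\gamma^2+2\gamma s)^{1/2}.$$

At the surface $w=s$, $w'=a-b$ and $w''=-w$. The adjoint belonging to $\eta=e^{-st}$ has the same form, with profile $W=w/s$ and multiplier $\lambda=D(s)/s$. At $s=0$ these become $W=(1-z)e^z$ and $\lambda=\gamma$.

In units of $\langle\Psi^3\rangle=2\langle\Psi^2\rangle$, we have $\langle\Psi|\nabla\Psi|^2\rangle=1/2$ and $\langle\nabla\Psi\cdot\nabla\nabla\Psi\cdot\nabla\Psi\rangle=\langle\Psi\,\nabla\nabla\Psi\!:\!\nabla\nabla\Psi\rangle=1/4$. Expanding about $z=0$ and integrating once by parts gives the quadratic term

$$\begin{aligned}Q={}&\int_{-\infty}^0W'\left[\tfrac14(w'^2-w^2)+\tfrac12w(w''-w)\right]dz+\tfrac34Ww^2\\&+\zeta\left(\tfrac12W'\dot w'+W\dot w+\tfrac54\gamma W'w'+\tfrac12B\zeta W'-\tfrac12\lambda w'\right).\end{aligned}\tag{18}$$

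Terms outside the integral are evaluated at $z=0$. The coefficient of $\dot A$ is $\langle\int(W'w'+Ww)\,dz+\lambda\zeta\rangle=-4N+O(\gamma^{1/2})$. This gives Eq. (9), with $\Lambda$ the symmetrized Fourier coefficient of $-4Q$.

Put $s_1=iq$, $s_2=ir$ and $s_0=s_1+s_2=-ip$. Write $a_i,b_i,D_i$ for the values at $s_i$, and let $e_i=a_i-b_i$. Using $B\zeta=-D(\partial_t)\zeta$, we obtain

$$-s_0\Lambda=\mathcal J+3s_0s_1s_2+2s_0(s_1^2+s_2^2)+e_0\sum_{i=1,2}(s_ie_i-D_i)+\left(\tfrac52\gamma e_0-D_0\right)(e_1+e_2).\tag{19}$$

The bulk integral is elementary. With $(i,j)$ running over $(1,2)$ and $(2,1)$,

$$\begin{aligned}\mathcal J={}&\sum a_i(b_j-\gamma)\left[\frac{b_0(b_j+2\gamma)}{b_0+b_j+\gamma}-a_0\right]\\&+\gamma(b_1b_2-\gamma^2+2\gamma s_0)\left[\frac{a_0}{b_1+b_2+\gamma}-\frac{b_0}{b_0+b_1+b_2}\right].\end{aligned}$$

Since $\operatorname{Re}b_i\ge\gamma$ and $|\arg b_i|<\pi/4$, these expressions are polynomially bounded, uniformly in $\gamma$.

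Suppose $pqr\ne0$, so that each $b_i$ is of order $\gamma^{1/2}$. Let $Y=s_0(s_1b_2+s_2b_1)+b_0(s_1b_1+s_2b_2)$. The relation $b_0^2-b_j^2=2\gamma s_i$ gives

$$\mathcal J=-Y+3\gamma s_0^2+O(\gamma^{3/2}).$$

The other terms of Eq. (19) add up to

$$s_0(s_1^2+s_1s_2+s_2^2)+Y-\tfrac52\gamma s_0^2+O(\gamma^{3/2}).$$

The boundary-layer terms $Y$ cancel, leaving $\Lambda=\Lambda_0+i\gamma p/2+O(\gamma^{3/2})$.

If $qr=0$ and $p\ne0$, then $\mathcal J=O(\gamma^{1/2})$ and Eq. (19) gives $\Lambda=\Lambda_0+O(\gamma^{1/2})$. If $p=0$, then Eq. (18) with $W=(1-z)e^z$ gives $\Lambda=q^2+O(\gamma^{1/2})$, again with a polynomial bound. This proves Eq. (10).

In conclusion, the order of the hexagon coefficient is now known exactly for every ratio 1:$n$ and 3:$n$. With $|f_m|\sim\gamma$ it is $\gamma^{n/2}$, as predicted in [3], unless $m=3$ and $n\equiv4\pmod6$, when it is $\gamma^{n/2+1}$. The anomaly at 3:4 is an exact cancellation that survives the viscous boundary layer, and it recurs infinitely often. At these ratios the coupling is strongest at the phases where the earlier law has its zeros, which offers a direct experimental test. The results are asymptotic statements about the weakly nonlinear coefficient in a deep fluid, and the error bounds are not uniform in $m$ and $n$.

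Finally, the classification for $m\ge5$ is not complete. We have proved that each $n$ admits at most finitely many exceptional values of $m$, and that there are none in the classes of part III. Any remaining ratio is decided by the finite sum (12). We have not proved that 3:4, 3:10, 3:16, … are the only exceptions.
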